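\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact Planck spectrum from the generalized Schwinger effect\\ and its correspondence with an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether one homogeneous, time dependent electric field can create scalar particles with (a) a Planck spectrum, or (b) the spectrum of a given Friedmann universe, exactly and for all momenta at once. The known mapping between these backgrounds achieves this only on a plane in momentum space. In the first part of the paper we prove that the answer is yes. Every continuous spectrum, with any continuous squeezing phases, is the late time limit for a smooth field that is switched on at a finite time. The convergence is uniform on bounded sets of momenta. In the second part we find the obstructions. If the direction of the vector potential is confined to an open connected set, a field switched on at a finite time can give a Planck spectrum if and only if that set lies in no closed hemisphere. We also prove that a nonzero, exponentially localized pulse, of any polarization, never gives an isotropic spectrum.
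\end{abstract}

\section{Introduction}

A homogeneous electric field \cite{Schwinger} and an expanding universe \cite{Parker} both turn the Fourier modes of a scalar field into oscillators of time dependent frequency. Rajeev, Chakraborty and Padmanabhan \cite{RCP} developed this parallel into an algebraic mapping between the two backgrounds. (Earlier observations are in Refs.~\cite{Paddy,Martin}, and recent developments in Refs.~\cite{FMP,Villar}.) They also asked whether an electric field in flat spacetime can produce a Planck spectrum, and found that the exponentially growing field associated with the Milne universe does so in a certain limit.

Both results concern one value of the longitudinal momentum. A given field is mapped to a different universe for each such value, and the spectrum of the exponential field is Planckian only when that momentum vanishes. Other thermal distributions found in electric fields are approximate or hold in a restricted range of momenta (see, e.g., Refs.~\cite{GGT,FK}). The problem of finding a field with a prescribed spectrum was studied numerically by Hebenstreit \cite{Heb}, for fermions in one dimension, and the existence of an exact solution was left open there. Inverse scattering has recently been applied to the cosmological problem \cite{SF}, where the spectrum and the background are both functions of one variable. In an electric field one has to fit a function of three momenta using functions of time alone.

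In the first part of this paper we show that this can be done exactly for scalar particles. When the vector potential is large, its direction steers a curve in space, and a resonant modulation of its magnitude creates pairs with the Fourier phase belonging to the current point of that curve. Any function of momentum can be synthesized in this way. We have borrowed this picture from selective excitation in magnetic resonance imaging \cite{Pauly}. Steering a continuum of systems with one control, approximately or in infinite time, is the subject of ensemble control theory \cite{LK,BCR,ABS}. Our contribution is to realize the mechanism in scalar QED, with all errors controlled, and to pass to an exact limit.

The resulting field has two unusual features: its potential makes unbounded excursions to every side, and it does not die away. In the second part we prove obstructions which account for both. The first adapts Bennewitz's proof \cite{Benn} of the local Borg--Marchenko theorem of Simon \cite{Simon}. The second uses the analyticity of the Bogoliubov coefficients in complex momenta.

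Section~\ref{setup} recalls the mapping and fixes the notion of particles. Section~\ref{construct} constructs the field. Section~\ref{half} treats potentials confined to a half-space, and Section~\ref{pulses} treats localized pulses. We close with a list of the results and their limitations. Some estimates are derived in the appendices.

\section{The correspondence and its restriction to a plane of momenta}\label{setup}

Consider a complex scalar field of mass $m>0$ in a smooth, homogeneous vector potential $\bA(t)$ which vanishes in the far past. We absorb the charge in $\bA$, so that the force on a particle is $\dot{\bA}$. The modes obey
\begin{equation}\label{mode}
\ddot\psi+\omega_\bp^2\psi=0,\qquad \omega_\bp^2(t)=m^2+|\bp+\bA(t)|^2 .
\end{equation}
We write $\epsilon_\bp=\sqrt{m^2+p^2}$ for the free energy of a particle.

A conformally coupled field of mass $M$ in a Friedmann universe has $\omega^2=k^2+M^2a^2$ in conformal time. For a potential along $z$, the mapping of Ref.~\cite{RCP} identifies $k^2$ with $m^2+p_\perp^2$ and $Ma$ with $|p_z+A_z|$. One universe therefore accounts for one plane $p_z=\text{constant}$. For $A_z=-Me^{\mathcal{H}t}$ the spectrum found there is
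\begin{equation}\label{old}
n_\bp=\frac{e^{2\pi(\epsilon_\bp+p_z)/\mathcal H}+1}{e^{4\pi\epsilon_\bp/\mathcal H}-1},
\end{equation}
which equals the Planck function at temperature $\mathcal H/2\pi$ if and only if $p_z=0$.

To go further we shall match the final states instead of the differential equations. Put $\theta_\bp(t)=\int_0^t\omega_\bp\,dt'$ and define the instantaneous Bogoliubov coefficients by
\[
\psi=\frac{\alpha e^{-i\theta}+\beta e^{i\theta}}{\sqrt{2\omega}},\qquad
\dot\psi=-i\omega\,\frac{\alpha e^{-i\theta}-\beta e^{i\theta}}{\sqrt{2\omega}} .
\]
Then Eq.~\eqref{mode} takes the standard form
\begin{equation}\label{bog}
\frac{d}{dt}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=X(w_\bp)\begin{pmatrix}\alpha\\ \beta\end{pmatrix},\qquad
X(w)=\begin{pmatrix}0&\bar w\\ w&0\end{pmatrix},\qquad
w_\bp=\frac{\dot\omega_\bp}{2\omega_\bp}\,e^{-2i\theta_\bp},
\end{equation}
with $(\alpha,\beta)=(1,0)$ initially. Its propagator $U_\bp(t,t')$ lies in $SU(1,1)$. The state is determined by the squeezing parameter $\zeta=\beta/\alpha$, which lies in the unit disc, and
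\[
n_\bp(t)=|\beta|^2=\frac{|\zeta|^2}{1-|\zeta|^2}.
\]
A Planck spectrum at temperature $T$ corresponds to $|\zeta|=e^{-\epsilon_\bp/2T}$. In any interval where $\bA=0$, $n_\bp$ is the ordinary number of free particles in the mode.

We need two elementary estimates, derived in Appendix~\ref{appA}. First, let $U,V$ be the propagators of $X(w),X(v)$ from the start of an interval, and let $\Lambda=\int(|w|+|v|)\,dt$ over that interval. Then
\begin{equation}\label{avg}
\sup_t\|U-V\|\le(1+\Lambda)e^{2\Lambda}\sup_t\Big|\int^t(w-v)\,dt'\Big| .
\end{equation}
Second, put $\sigma=\dot\omega/4\omega^2$ and $\mathcal D=2\sup|\sigma|+\int(|\dot\sigma|+2\omega\sigma^2)\,dt$. The propagator of Eq.~\eqref{bog} satisfies the adiabatic bound
\begin{equation}\label{adia}
\sup_t\|U-I\|\le2\mathcal D\qquad\text{whenever }\mathcal D\le\tfrac12 .
\end{equation}

\section{An electric field that produces any given spectrum}\label{construct}

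Let $\Sigma$ be a nonempty, open, connected subset of the unit sphere. We call $\bA$ a \emph{$\Sigma$-potential} if it is smooth, vanishes for $t\le0$, and has $\bA/|\bA|\in\Sigma$ whenever $\bA\ne0$. (For an unrestricted field, take the whole sphere.) In this section we assume that $\Sigma$ lies in no closed hemisphere. A convex cone other than $\mathbb R^3$ lies in a closed half-space, so every vector is then a finite combination of elements of $\Sigma$ with non-negative coefficients.

Fix $\be_0\in\Sigma$, a compact set $B$ of momenta, and a continuous function $f:B\to\mathbb C$. Let $R\ge1$ bound $|\bp|$ on $B$. We first build a pulse whose propagator is close to $\exp X(f(\bp))$, and then chain such pulses together.

\subsection{A curve in space synthesizes any function of momentum}\label{scan}

We shall see that, for a large potential with direction $\be(t)$, the coupling $w_\bp$ is effectively replaced by
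\begin{equation}\label{eff}
v_\bp(t)=g(t)\,e^{-2i\varphi(\bp)-2i\bp\cdot\bx(t)},\qquad \bx(t)=\int_0^t\be\,dt' .
\end{equation}
Here $g$ is a complex function at our disposal and $\varphi$ is a given real continuous function on $B$. Let $V_\bp(t)$ be the propagator of $X(v_\bp)$.

We claim that for each $\delta>0$ there are a duration $L$, a smooth $\be:[0,L]\to\Sigma$ equal to $\be_0$ near both ends, a function $g\in C_c^\infty(0,L)$, and a function $\lambda$ increasing from $0$ to $1$, such that
\begin{equation}\label{claim}
\big\|V_\bp(t)-\exp\big[\lambda(t)X(f(\bp))\big]\big\|\le\delta\qquad(\bp\in B,\ 0\le t\le L).
\end{equation}

By the Stone--Weierstrass theorem, $fe^{2i\varphi}$ is a uniform limit on $B$ of finite sums
\[
P(\bp)=\sum_{j=1}^Jc_j\,e^{-2i\bp\cdot\bx_j}.
\]
Put $\tilde f=e^{-2i\varphi}P$. Choose $P$ so that $\exp\lambda X(\tilde f)$ is within $\delta/2$ of $\exp\lambda X(f)$ for all $\lambda\in[0,1]$, and keep it fixed. Let $C_P=\sum|c_j|$.

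Take an integer $N$. By the assumption on $\Sigma$, there is a polygonal path from the origin, with unit velocities in $\Sigma$, which makes $N$ successive rounds through $\bx_1,\dots,\bx_J$. We may insert a segment along $\be_0$ at the start and after each visit. Since $\Sigma$ is open and connected, the velocity can be changed smoothly within $\Sigma$ at each corner. If this is done quickly enough, the path moves by less than $1/2N$. Each visit to $\bx_j$ then has its own time interval, disjoint from the others, on which $|\bx(t)-\bx_j|\le1/N$.

On that interval let $g$ be $c_j/N$ times a non-negative smooth bump of unit integral, and let $g=0$ elsewhere. Let $\lambda$ increase linearly by $1/N$ during each round. A complete round contributes $\tilde f/N$ to $\int v_\bp$, with error at most $2RC_P/N^2$. An incomplete round contributes at most $C_P/N$ to each of $\int v_\bp$ and $\lambda\tilde f$. Hence
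\[
\Big|\int_0^t(v_\bp-\dot\lambda\tilde f)\,dt'\Big|\le\frac{2(R+1)C_P}{N},\qquad
\int_0^L(|v_\bp|+|\dot\lambda\tilde f|)\,dt\le2C_P .
\]
The propagator of $X(\dot\lambda\tilde f)$ is $\exp\lambda X(\tilde f)$. Thus Eq.~\eqref{avg} gives Eq.~\eqref{claim} for large $N$.

\subsection{A pulse that realizes the curve}\label{stage}

Suppose $\bA$ has been defined up to a time $t_0$, near which it vanishes. We continue it in four steps, each with an error at most $\delta$. Let $h$ be a smooth non-decreasing function, equal to $0$ below $1/4$ and to $1$ above $3/4$. In each step, $t$ in the formula for $\bA$ is measured from the start of that step. All estimates are uniform for $\bp\in B$.

\medskip\noindent\emph{(i) Slow rise.} Take $\bA=K_0h(t/\tau)\be_0$ for $0\le t\le\tau$. Since $\omega\ge m$, at fixed $K_0$ we have $\sigma=O(\tau^{-1})$ and $\dot\sigma=O(\tau^{-2})$. Therefore $\mathcal D=O(\tau^{-1})$.

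\medskip\noindent\emph{(ii) Fast rise.} For $K\ge K_0\ge2R$ and $0\le t\le1$, take
\[
\bA=\be_0/u^2,\qquad u=K_0^{-1/2}\big(1-h(t)\big)+K^{-1/2}h(t).
\]
Then $\omega_\bp=G_\bp(u^2)/u^2$, where $G_\bp(y)=(m^2y^2+|\be_0+y\bp|^2)^{1/2}$. This function is smooth and at least $1/2$ for $0\le y\le1/2R$, and $G_\bp(0)=1$. Since
\[
\sigma=-\frac14\frac{d}{dt}\frac{u^2}{G_\bp(u^2)}
\]
and $u,\dot u,\ddot u=O(K_0^{-1/2})$, each of $\sigma$, $\dot\sigma$ and $\omega\sigma^2$ is $O(K_0^{-1})$. So $\mathcal D=O(K_0^{-1})$, \emph{uniformly in $K$}.

Now fix $K_0$, and then $\tau$, so that by Eq.~\eqref{adia} the propagators of (i) and (ii) stay within $\delta$ of the identity for every $K\ge K_0$. At the end of (ii), the phase is $\theta_\bp=\Theta_K+\varphi_K(\bp)$, where
\[
\Theta_K=\int_0^1\frac{dt}{u^2},\qquad
\varphi_K(\bp)=\theta_\bp(t_0+\tau)+\int_0^1\frac{G_\bp(u^2)-1}{u^2}\,dt .
\]
The first term is independent of $\bp$. The integrand in $\varphi_K$ is continuous down to $u=0$, so $\varphi_K$ converges uniformly to a continuous function $\varphi$ as $K\to\infty$. This is the purpose of the fast rise: the phase to be compensated is known before $K$ is chosen.

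\medskip\noindent\emph{(iii) Scan.} With this $\varphi$, choose $L,\be,g,\lambda$ as in Section~\ref{scan}, with accuracy $\delta/2$. They do not depend on $K$. For $0\le t\le L$ take
\begin{equation}\label{field}
\bA=\big[K+b(t)\big]\be(t),\qquad b=2\im\big(g\,e^{i\vartheta}\big),\qquad \vartheta=2(Kt+\Theta_K).
\end{equation}
For large $K$ this has direction $\be(t)$, and it equals $K\be_0$ near both ends. As $K\to\infty$,
\[
b=O(1),\qquad \dot b=4K\re(ge^{i\vartheta})+O(1),\qquad \int_0^tb\,dt'=O(K^{-1}),
\]
and $\omega_\bp=K+b+\bp\cdot\be+O(K^{-1})$. Because $\be\cdot\dot\be=0$, we also have the exact relation
\[
\omega_\bp\dot\omega_\bp=\dot b\,(K+b+\bp\cdot\be)+(K+b)\,\bp\cdot\dot\be .
\]
It follows that
\[
\frac{\dot\omega_\bp}{2\omega_\bp}=ge^{i\vartheta}+\bar ge^{-i\vartheta}+O(K^{-1}),\qquad
\theta_\bp=\frac\vartheta2+\varphi(\bp)+\bp\cdot\bx(t)+o(1),
\]
and hence
\[
w_\bp=v_\bp+\bar g\,e^{-2i\vartheta}e^{-2i\varphi-2i\bp\cdot\bx}+o(1).
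\]
An integration by parts shows that the primitive of the middle term is $O(K^{-1})$. Also $\int|w_\bp|$ stays bounded. By Eq.~\eqref{avg}, the propagator of this step converges uniformly to $V_\bp(t)$. Fix $K$ so that the difference is at most $\delta/2$.

\medskip\noindent\emph{(iv) Slow fall.} Take $\bA=K[1-h(t/\tau')]\be_0$ for $0\le t\le\tau'$. As in (i), a large $\tau'$ keeps the propagator within $\delta$ of the identity.

\medskip
The four pieces join smoothly and end, at a time $t_1$, with $\bA=0$. Extend $\lambda$ by $0$ before the scan and by $1$ after it. Multiplying the four propagators gives
\begin{equation}\label{onepulse}
\big\|U_\bp(t,t_0)-\exp\big[\lambda(t)X(f(\bp))\big]\big\|\le C\delta\qquad(\bp\in B,\ t_0\le t\le t_1).
\end{equation}
For $\delta\le1$, the constant $C$ depends only on $\max_B|f|$, so the error can be made as small as we please. Note that the bound holds throughout the pulse.

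\subsection{A train of pulses gives the spectrum exactly}

Let $B_1\subset B_2\subset\cdots$ be compact sets of momenta. Let $\zeta_*$ be a function on their union, with $|\zeta_*|<1$, which is continuous on each $B_j$. We define the pulses inductively. After each one we insert a pause, of any chosen length at least one, in which $\bA=0$.

Let $\zeta=\zeta^{(j-1)}(\bp)$ be the squeezing parameter after $j-1$ pulses. It is continuous in $\bp$, and $\zeta^{(0)}=0$. The matrix $\exp X(f)$ acts on it by
\[
\zeta\mapsto\frac{\zeta+c}{1+\bar c\,\zeta},\qquad c=\frac f{|f|}\tanh|f| .
\]
The image is $\zeta_*$ when $c-\zeta\zeta_*\bar c=\zeta_*-\zeta$, that is, when
\[
c=\frac{\zeta_*(1-|\zeta|^2)-\zeta(1-|\zeta_*|^2)}{1-|\zeta\zeta_*|^2}.
\]
These two equations give, respectively,
\begin{equation}\label{cbound}
|c|\le\frac{|\zeta_*-\zeta|}{1-|\zeta_*|},\qquad
|c|\le\frac{|\zeta|+|\zeta_*|}{1+|\zeta\zeta_*|}<1 .
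\end{equation}
Thus $f_j=(c/|c|)\operatorname{artanh}|c|$ is continuous on $B_j$. Use Section~\ref{stage} with $f=f_j$ and $B=B_j$. Choose the accuracy so that the error in Eq.~\eqref{onepulse} is at most $2^{-j}$, and also
\begin{equation}\label{approx}
|\zeta^{(j)}-\zeta_*|\le2^{-j}\quad\text{on }B_j .
\end{equation}
Every bounded interval of time meets finitely many pulses, so the whole train is a $\Sigma$-potential.

Fix $i$. By Eqs.~\eqref{cbound} and \eqref{approx}, $|f_j|\le C_i2^{-j}$ on $B_i$ for large $j$. By Eq.~\eqref{onepulse}, the propagator of the $j$-th pulse then stays within $C_i'2^{-j}$ of the identity on $B_i$ at all times. In the pauses it is exactly the identity. These bounds are summable, so $U_\bp(t,0)$ converges uniformly on $B_i$ as $t\to\infty$. Equation~\eqref{approx} identifies the limit, and we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Suppose $\Sigma$ lies in no closed hemisphere. For any $B_j$ and $\zeta_*$ as above, there is a $\Sigma$-potential for which $\alpha_\bp(t)$ and $\beta_\bp(t)$ converge as $t\to\infty$, uniformly on each $B_j$, with $\beta_\bp/\alpha_\bp\to\zeta_*(\bp)$. The potential vanishes on an unbounded sequence of intervals whose lengths may be prescribed.}

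\medskip
Three consequences deserve mention.

(a) Take $B_j=\{|\bp|\le j\}$ and $\zeta_*=e^{-\epsilon_\bp/2T}$. For any $m>0$ and $T>0$ we obtain one field with
\begin{equation}\label{planck}
\lim_{t\to\infty}n_\bp(t)=\frac1{e^{\epsilon_\bp/T}-1}\qquad\text{for every }\bp\in\mathbb R^3 .
\end{equation}
The probability of $N$ particles in a mode is $(1-|\zeta|^2)|\zeta|^{2N}$. The limiting state of the particles, with the antiparticles traced out, is therefore the Gibbs state.

(b) Take any spatially flat Friedmann universe, and a scalar field of any mass and curvature coupling, whose Bogoliubov coefficients exist and are continuous for $k>0$. Put $\zeta_*(\bp)=\beta_k/\alpha_k$ at $k=|\bp|$, and $B_j=\{1/j\le|\bp|\le j\}$. Then one electric field reproduces the final state of that universe, phases included, for all $\bp\ne0$. This covers the radiation dominated, Milne and heavy-field de Sitter spectra of Ref.~\cite{RCP}.

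(c) By Lusin's theorem, any measurable $\zeta_*$ with $|\zeta_*|<1$ is produced for almost every $\bp$.

\section{A potential confined to a half-space is never thermal}\label{half}

We now show that the assumption on $\Sigma$ cannot be dropped. Let $\bA$ be smooth, zero for $t\le0$, and not identically zero. Suppose $\be\cdot\bA(t)$ is bounded below for some fixed unit vector $\be$. We place no other restriction on its growth. Suppose also that, for some $\gamma>0$ and some times $t_j\to\infty$,
\begin{equation}\label{tail}
\limsup_{j\to\infty}n_{s\be}(t_j)\le Ce^{-2\gamma s}\qquad\text{for all large real }s .
\end{equation}
We shall derive a contradiction. Shift the time so that $0$ is the first point of the support of $\bA$.

\subsection{The decay extends to complex momenta}

For $\bp=s\be$ the squared frequency is
\[
Q(t,s)=m^2+|\bA_\perp|^2+(s+\be\cdot\bA)^2 .
\]
Choose $s_0\ge1$ so that $s_0+\be\cdot\bA\ge1$ at all times and Eq.~\eqref{tail} holds for $s\ge s_0$. Consider the quadrant $\re s\ge s_0$, $\im s\ge0$. There $Q>0$ for real $s$, and $\im Q>0$ otherwise. This is where the half-space condition enters. The roots $\sqrt Q$ and $k=\sqrt{m^2+s^2}$ are analytic with positive real parts, and $\re k\ge\re s\ge1$.

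Let $\chi_j$ solve $\ddot\chi+Q\chi=0$ with $\dot\chi=i\sqrt Q\,\chi\ne0$ at $t_j$. Since
\[
\frac d{dt}\im(\bar\chi\dot\chi)=-\im Q\,|\chi|^2\le0,
\]
the function $\chi_j$ has no zeros for $t\le t_j$, and $\im(\dot\chi_j/\chi_j)>0$ there. Normalize $\chi_j(0)=1$ and put
\[
y_j=\dot\chi_j(0),\qquad r_j=\frac{y_j-ik}{y_j+ik}.
\]
The function $r_j$ is analytic inside the quadrant and continuous up to its boundary. It satisfies $|r_j|\le1+2|k|/\re k\le C_0|s|$, with $C_0$ independent of $j$.

For real $s$, the solution $\chi_j$ has Bogoliubov components proportional to $(0,1)$ at $t_j$. At $t=0$ they are therefore proportional to $(-\bar\beta,\alpha)$, where $\alpha,\beta$ are the coefficients at $t_j$. Thus $r_j=\bar\beta/\alpha$ and $|r_j|^2\le n_{s\be}(t_j)$.

Now take $s=s_0+\rho e^{i\pi/4}$. Mapping the quadrant to a half-plane by $(s-s_0)^2$ shows that the boundary segment $[s_0+\rho,\infty)$ has harmonic measure $1/4$ at this point. The function $\log|r_j/C_0s|$ is subharmonic and non-positive. It is therefore bounded by its integral over that segment against harmonic measure. Fatou's lemma and Eq.~\eqref{tail} give
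\begin{equation}\label{ray}
\limsup_{j\to\infty}|r_j(s)|\le C|s|\,e^{-\gamma\rho/4}.
\end{equation}

\subsection{The field could not have been switched on}

Let $Y,Z$ solve $\ddot\chi+Q\chi=0$ with $Y=\dot Z=1$ and $\dot Y=Z=0$ at $t=0$. Their free counterparts are $Y_0=\cos kt$ and $Z_0=k^{-1}\sin kt$. All four are entire in $s$. Put $S=st+\int_0^t\be\cdot\bA\,dt'$. Appendix~\ref{appB} shows that, for bounded $t\ge0$ and large complex $s$,
\begin{equation}\label{wkb}
Y-\cos S,\quad sZ-\sin S,\quad \dot Z-\cos S\ =\ O\big(e^{t|\im s|}/|s|\big).
\end{equation}

Fix $0<t\le\gamma/6$ and consider $F(s)=YZ_0-ZY_0$. It is entire, of exponential type, and real on the real axis, where it tends to zero. Since $\chi_j=Y+y_jZ$,
\begin{equation}\label{F}
F=\chi_jZ_0-e^{ikt}Z-(y_j-ik)ZZ_0 .
\end{equation}
We bound the three terms on the ray $s=s_0+\rho e^{i\pi/4}$ for large $\rho$. At each point choose $j$ so that $t_j>t$ and $|r_j|$ is at most twice the bound in Eq.~\eqref{ray}.

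On the ray, Eq.~\eqref{wkb} shows that $|Z|$ is comparable to $e^{t\im s}/|s|$ and that $\dot Z/Z=-is(1+o(1))$. The Wronskian relation reads
\[
\chi_jZ\Big(\frac{\dot Z}Z-\frac{\dot\chi_j}{\chi_j}\Big)=1 .
\]
As $\im(\dot\chi_j/\chi_j)>0$, it implies $|\chi_jZ|\le2/|s|$. Hence $|\chi_j|\le Ce^{-t\im s}$. Since $k=s+O(1/|s|)$, the first two terms of Eq.~\eqref{F} are $O(1/|s|)$. In the third, $y_j-ik=2ikr_j/(1-r_j)$. That term is $O(e^{\sqrt2\,t\rho-\gamma\rho/4})$, which is bounded by our choice of $t$.

So $F$ is bounded on the ray, on its mirror image, and on the real axis. These lines cut the plane into four sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of and Liouville theorems $F$ is constant, and so it is zero.

Set $s=0$. For small $t>0$ we now have $Y/Z=Y_0/Z_0$. Differentiating gives $Z^{-2}=Z_0^{-2}$, so $Z=Z_0$ and $Q=m^2$. But $Q(t,0)=m^2+|\bA|^2$. Thus $\bA$ vanishes for small positive $t$, contrary to our choice of origin.

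The Planck spectrum satisfies Eq.~\eqref{tail} in every direction, with $\gamma=1/2T$. If $\Sigma$ lies in a closed hemisphere with pole $\be$, every $\Sigma$-potential has $\be\cdot\bA\ge0$. Together with Result 1, this gives a sharp criterion.

\medskip\noindent\textbf{Result 2.} \emph{If a smooth potential vanishes for $t\le0$ and produces the Planck spectrum \eqref{planck}, then $\inf_t\be\cdot\bA(t)=-\infty$ for every unit vector $\be$. For a nonempty open connected set of directions $\Sigma$, the following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{$\Sigma$ lies in no closed hemisphere.}
\item[(ii)] \emph{Some $\Sigma$-potential produces the spectrum \eqref{planck} at some temperature.}
\item[(iii)] \emph{Every continuous $\zeta_*$ on $\mathbb R^3$ with $|\zeta_*|<1$ is produced by a $\Sigma$-potential.}
\end{enumerate}

In particular, a field switched on at a finite time cannot give a Planck spectrum if its potential is bounded, or if it is linearly, circularly or elliptically polarized in a fixed plane.

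\section{A localized pulse is never equivalent to an expanding universe}\label{pulses}

Stopping the train of Section~\ref{construct} after $j$ pulses gives a field of finite duration which satisfies Eq.~\eqref{approx}. We now show that no localized pulse does the job exactly, even one with tails extending to the infinite past. The obstruction is isotropy, which the Planck spectrum shares with the spectrum of every Friedmann universe.

\subsection{Pulses with zero impulse}

Assume that $\int|\bA|\,dt<\infty$, that $\dot\bA$ is bounded, and that $\bA\not\equiv0$. Then $\bA\to0$ at both ends. Suppose that the final spectrum depends only on $|\bp|$ in some spherical shell.

Treat $k$ and $\bp\in\mathbb C^3$ as independent variables in
\begin{equation}\label{jost}
\ddot\psi+(k^2+W_\bp)\psi=0,\qquad W_\bp=2\bp\cdot\bA+|\bA|^2 .
\end{equation}
For $\im k\ge0$ and $k\ne0$, the Jost solution $\psi=e^{-ikt}\mu$ and the Jost function $\mathcal A$ are defined by
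\[
\mu(t)=1-\int_{-\infty}^t\frac{e^{2ik(t-t')}-1}{2ik}\,W_\bp\,\mu\,dt',\qquad
\mathcal A(k,\bp)=1+\frac1{2ik}\int W_\bp\,\mu\,dt .
\]
The kernel is bounded by $1/|k|$. Iteration shows that $\mathcal A$ is entire in $\bp$, analytic for $\im k>0$, and continuous up to real $k\ne0$. For real $\bp$ and $k=\epsilon_\bp$ we have $|\mathcal A|^2=1+n_\bp$.

For fixed real $k>0$, the function $\mathcal A$ has zero exponential type in $\bp$. Indeed, propagation over $|t|>L$ amplifies the vector $(\psi,\dot\psi/k)$ by at most $\exp(k^{-1}\int_{|t|>L}|W_\bp|\,dt)$. Propagation over $[-L,L]$ amplifies it by at most $\exp(C_L\sqrt{1+|\bp|})$. Taking $L$ large gives $|\mathcal A|\le C_\eta e^{\eta|\bp|}$ for every $\eta>0$.

Let $\kappa=\sqrt{k^2-m^2}$ be a radius in the shell. The entire function $\mathcal A(k,\bp)\,\overline{\mathcal A(k,\bar\bp)}$ is a nonzero constant on the real sphere of radius $\kappa$. By the identity theorem it has the same value on the connected complex quadric $\bp\cdot\bp=\kappa^2$. So $\mathcal A$ has no zeros on this quadric.

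Take any real orthonormal frame $\be_1,\be_2,\be_3$ and put $\bnu=\be_1+i\be_2$. The quadric contains the complex line $\kappa\be_3+z\bnu$. An entire function of zero exponential type without zeros is constant, so
\begin{equation}\label{const}
\mathcal A(k,\kappa\be_3+z\bnu)=\mathcal A(k,\kappa\be_3)\qquad(z\in\mathbb C).
\end{equation}
This holds for an interval of real $k$. By the reflection principle it extends to all $\im k>0$, with $\kappa=\kappa(k)$ continued analytically.

Put $k=iy$ and $z=cy^2$, where $c$ is a small complex number. Appendix~\ref{appC} shows that
\begin{equation}\label{limit}
\lim_{y\to\infty}\frac1y\log\big|\mathcal A(iy,\kappa\be_3+cy^2\bnu)\big|
=\re\int\Big(\sqrt{1-2c\,\bnu\cdot\bA}-1\Big)dt .
\end{equation}
By Eq.~\eqref{const}, the left side does not depend on $c$. The integral is analytic in $c$ and has constant real part, so it is constant. Expanding it in powers of $c$ gives
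\begin{equation}\label{moments}
\int(\bnu\cdot\bA)^l\,dt=0\qquad(l\ge1)
\end{equation}
for every such $\bnu$.

Let $\rho=\max|\bA|>0$, and for $|\bx|>\rho$ consider the Newtonian potential
\[
\Phi(\bx)=\int\Big(\frac1{|\bx-\bA(t)|}-\frac1{|\bx|}\Big)dt
=\sum_{l\ge1}\frac1{|\bx|^{l+1}}\int|\bA|^lP_l(\hat\bx\cdot\hat\bA)\,dt .
\]
By Laplace's formula for the Legendre polynomials, $|\bA|^lP_l(\hat\bx\cdot\hat\bA)$ is the average of $[(\hat\bx+i\be_2)\cdot\bA]^l$ over unit vectors $\be_2\perp\hat\bx$. Equation~\eqref{moments} therefore gives $\Phi=0$ for $|\bx|>\rho$.

However, choose $t_0$ with $|\bA(t_0)|=\rho$ and put $\bx=(1+\delta)\bA(t_0)$. The integrand of $\Phi$ is everywhere at least $-|\bA|/\rho^2$, which is integrable. Also
\[
|\bx-\bA(t)|\le\delta\rho+|t-t_0|\sup|\dot\bA| .
\]
Hence $\Phi(\bx)\to+\infty$ as $\delta\downarrow0$. This contradiction shows that the spectrum is isotropic in no shell.

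\subsection{Pulses with nonzero impulse}

Next suppose that $|\dot\bA|\le Ce^{-\gamma|t|}$, and that $\bA$ goes from $0$ to $\bD\ne0$. The initial and final frequencies satisfy
\[
k_-^2=m^2+\bp\cdot\bp,\qquad k_+^2=k_-^2+2\bp\cdot\bD+|\bD|^2 .
\]
Consider the Jost solutions which behave as $e^{-ik_\pm t}$ for $t\to\pm\infty$. Their Volterra series converge for $|\im k_\pm|<\gamma/2$ and all complex $\bp$. Their Wronskian at $t=0$, denoted by $\mathcal W(k_-,k_+)$, is thus analytic in these variables and in $\bp$. For real momenta, $1+2n_\bp=|\alpha|^2+|\beta|^2$ gives
\begin{equation}\label{parity}
4k_-k_+(1+2n_\bp)=\mathcal W(k_-,k_+)\mathcal W(-k_-,-k_+)+\mathcal W(k_-,-k_+)\mathcal W(-k_-,k_+).
\end{equation}

Suppose $n_\bp$ has a constant value $n$ on a sphere $|\bp|=\kappa>0$. This fixes $k_-$. Take the third axis along $\bD$ and parametrize the complex sphere by
\[
p_3=\frac{k_+^2-k_-^2-|\bD|^2}{2|\bD|},\qquad p_1+ip_2=z,\qquad p_1-ip_2=\frac{\kappa^2-p_3^2}{z},
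\]
with $z\ne0$ and $|\im k_+|<\gamma/2$. Equation~\eqref{parity}, with $n_\bp=n$, holds for $k_+$ in a real interval and $z$ on the circle $|z|^2=\kappa^2-p_3^2$. By analyticity it holds for all $z\ne0$, and then throughout the strip.

Now $\bp$ is even in $k_+$, so the right side of Eq.~\eqref{parity} is even in $k_+$. The left side is odd and not identically zero, which is impossible. Applying the same argument to $\bA(-t)-\bD$, which has the same occupation numbers, excludes spheres of the final momentum $\bp+\bD$.

A pulse with exponentially decaying field and $\bD=0$ falls under the previous subsection. We therefore arrive at the following.

\medskip\noindent\textbf{Result 3.} \emph{A nonzero, integrable potential with bounded electric field gives a spectrum that is isotropic in no spherical shell. A nonzero, exponentially decaying electric field, of any polarization and impulse, gives a spectrum that is isotropic in neither the initial nor the final momentum. None of these fields produces a Planck spectrum, or the spectrum of a Friedmann universe, for all momenta.}

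\section{Summary}

We have examined how far the correspondence of Ref.~\cite{RCP} extends when all modes are considered together. The outcome is as follows.

\begin{itemize}
\item One smooth homogeneous electric field can produce an exact Planck spectrum, at any temperature, for every momentum. The exponential field of Eq.~\eqref{old} does so on one plane.

\item The same construction gives any continuous squeezing parameter. A single field can therefore reproduce the final state of a Friedmann universe for all modes, and the inverse problem for scalar pair production has an exact solution in the late time limit.

\item For fields switched on at a finite time, an open connected set of directions of the potential allows a Planck spectrum precisely when it lies in no closed hemisphere. In that case it allows every continuous spectrum.

\item Pulses of finite duration approximate any continuous spectrum on bounded sets of momenta, but a nonzero exponentially localized pulse is never exactly isotropic.

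\item These are statements about an external field, without back reaction. The late time limit is taken mode by mode, as in Eq.~\eqref{old}, and is uniform on compact sets. We do not bound the number of particles at very large momenta at finite times. The construction uses increasingly strong fields, and we have not determined whether a bounded electric field would suffice. Fields that extend to the infinite past without being pulses in the sense of Section~\ref{pulses} are not covered by our obstructions.
\end{itemize}

\appendix
\section{Derivation of the two propagator estimates}\label{appA}

The map $w\mapsto X(w)$ is real-linear and $\|X(w)\|=|w|$. Put $z=\int^t(w-v)\,dt'$. Then $\frac{d}{dt}(V^{-1}U)=V^{-1}X(\dot z)U$, and an integration by parts gives
\[
V^{-1}U-I=V^{-1}X(z)U+\int^tV^{-1}\big[X(v)X(z)-X(z)X(w)\big]U\,dt' .
\]
Multiplying by $V$, and using $\|U\|\le e^{\int|w|}$ and $\|V^{\pm1}\|\le e^{\int|v|}$, we obtain Eq.~\eqref{avg}.

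For the adiabatic bound put $z=i\sigma e^{-2i\theta}$. Then $w=\dot z-i\dot\sigma e^{-2i\theta}$ and $|z||w|=2\omega\sigma^2$. Integrating $U-I=\int X(w)U$ by parts gives
\[
U-I=\big[X(z)U\big]-\int\big[X(z)X(w)+X(i\dot\sigma e^{-2i\theta})\big]U\,dt',
\]
where the first bracket is the difference of the endpoint values. Hence $\sup\|U-I\|\le\mathcal D(1+\sup\|U-I\|)$, and Eq.~\eqref{adia} follows.

\section{Solutions at large complex momentum}\label{appB}

Put $\ell=s+\be\cdot\bA$, so that $\dot S=\ell$. For large $|s|$ and bounded $t$, the functions $(s/\ell)^{1/2}\cos S$ and $s^{-1}(s/\ell)^{1/2}\sin S$ solve $\ddot\chi+\tilde Q\chi=0$, with
\[
\tilde Q=\ell^2-\ell^{1/2}\frac{d^2}{dt^2}\,\ell^{-1/2}.
\]
Since $\bA$ and $\dot\bA$ vanish at $t=0$, they have the same initial data as $Y$ and $Z$. The difference $Q-\tilde Q$ is bounded uniformly in $s$. The retarded Green function of the comparison equation is $O(e^{(t-t')|\im s|}/|s|)$, and its $t$-derivative is $O(e^{(t-t')|\im s|})$. Variation of constants and Gr\"onwall's inequality give Eq.~\eqref{wkb}.

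\section{The Jost function at large imaginary frequency}\label{appC}

Take $k=iy$ and $\bp=\kappa\be_3+cy^2\bnu$. Since $\kappa=O(y)$,
\[
q_y\equiv W_\bp/y^2\longrightarrow q\equiv2c\,\bnu\cdot\bA\qquad\text{in }L^1\text{ and in }L^\infty .
\]
Choose $c$ so small that $|q|\le1/8$, and $y$ so large that $|q_y|\le1/4$. Substituting $\psi=\exp(yt+y\int_{-\infty}^t\xi\,dt')$ in Eq.~\eqref{jost} gives $\dot\xi=-y(2\xi+\xi^2+q_y)$. This is solved by any fixed point of
\[
\xi\mapsto-\tfrac12\,\Gamma_y*(q_y+\xi^2),\qquad \Gamma_y(t)=2ye^{-2yt}\,\mathbf 1_{t>0}.
\]
The map preserves $\{\xi\in L^1:|\xi|\le1/4\}$ and contracts $L^1$ distances by a factor $1/4$. Its fixed point $\xi_y$ gives the Jost solution. Therefore $\mathcal A=\lim_{t\to\infty}\mu(t)=\exp(y\int\xi_y\,dt)$.

The function $\xi_\infty=\sqrt{1-q}-1$ belongs to the same set and satisfies $\xi_\infty=-\frac12(q+\xi_\infty^2)$. Thus
\[
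\tfrac34\,\|\xi_y-\xi_\infty\|_1\le\tfrac12\,\big\|\Gamma_y*(q_y+\xi_\infty^2)-(q+\xi_\infty^2)\big\|_1 .
\]
The right side tends to zero because $\Gamma_y$ is an approximate identity. This proves Eq.~\eqref{limit}.

\end{document}
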